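# Universal bounds on current fluctuations in the symmetric exclusion process with several reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** With two reservoirs, the current statistics of the symmetric simple exclusion process (SSEP) on a large domain depend on the geometry only through the conductance. We determine what remains of this property with $k$ reservoirs. From the microscopic dynamics we prove that, on every finite graph, the joint generating function of the currents is at least that of the mesh of one-dimensional wires with the same conductance matrix. When the voltage drops across the edges are small, it is also bounded above by an explicit function of this matrix. For three reservoirs the two bounds are given by the equivalent triangle and the equivalent star, and the possible limits fill exactly the interval between them. Small contacts realize the upper bound. Within the macroscopic fluctuation theory, the bounds extend to diffusive systems with a concave mobility.

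## Introduction

A conductor attached to several reservoirs carries several currents. Their averages are fixed by the conductance matrix, so they cannot distinguish a star from the equivalent triangle. One may ask how much more the fluctuations reveal about the geometry.

For two reservoirs they reveal nothing more. Describe a reservoir by a pair $p=(\rho,H)$, where $0<\rho<1$ is its density and $H$ is the field conjugate to the number of particles it absorbs. Set

$$\omega(p,q)=\rho_p(1-\rho_q)\big(e^{H_q-H_p}-1\big)+\rho_q(1-\rho_p)\big(e^{H_p-H_q}-1\big)>-1, \tag{1}$$

$$\Phi(p,q)=\phi\big(\omega(p,q)\big),\qquad \phi(\omega)=\big(\operatorname{Arcsinh}\sqrt\omega\,\big)^2 . \tag{2}$$

For $\omega<0$ this means $\phi=-(\arcsin\sqrt{-\omega})^2$. The generating function of the cumulants of the current in a long SSEP chain is $\Phi$ times the conductance [2,3]. Akkermans, Bodineau, Derrida and Shpielberg [1] showed, within the macroscopic fluctuation theory (MFT) [4], that the same holds for a domain of any shape and dimension. They asked whether their result has a counterpart for more than two reservoirs.

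Several partial answers are available. In diffusive electronic conductors, the second cumulants of multi-terminal currents depend on the shape [5,6], and circuit theory gives nonlinear equations for the full statistics of each given circuit [7]. For zero-range processes, star–mesh transformations are exact at the level of large deviations [8]. Recently, Bodineau and Derrida [9] argued heuristically that for small contacts in $d\ge3$ the large deviation function splits into one local cost per reservoir. To our knowledge, no constraint on the full multi-terminal statistics of the SSEP valid for all geometries has been given.

Consider a finite connected graph with sites $x\in\Lambda$, reservoirs $i=1,\dots,k$ and arbitrary symmetric rates $c_e$ on its edges. Let $Q_i(t)$ be the net number of particles absorbed by reservoir $i$, and define

$$\mu=\lim_{t\to\infty}\frac1t\log\Big\langle e^{\sum_i\lambda_iQ_i(t)}\Big\rangle,\qquad p_i=(\rho_i,\lambda_i). \tag{3}$$

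Let $v_i$ be the harmonic potential equal to $1$ on reservoir $i$ and to $0$ on the others. The conductance matrix, the total conductance and the mean voltage drop are

$$C_{ij}=-\sum_ec_e\nabla_ev_i\nabla_ev_j\quad(i\ne j),\qquad \kappa=2\sum_{i<j}C_{ij},\qquad \delta=\frac1\kappa\sum_{i,e}c_e|\nabla_ev_i|^3\le1. \tag{4}$$

Our results for the SSEP are the following. They hold for all real $\lambda_i$, and their proofs do not assume the MFT.

**I. Lower bound.** On every graph,

$$\mu\ \ge\ \mu_{\rm mesh}\equiv\sum_{i<j}C_{ij}\,\Phi(p_i,p_j). \tag{5}$$

**II. Upper bound.** On every graph and for every auxiliary point $o=(\rho_o,H_o)$,

$$\mu\ \le\ U(o)+K\kappa\,\delta^{1/9}, \tag{6}$$

where, with $\omega_i=\omega(o,p_i)$ and $\omega_{ij}=\omega(p_i,p_j)$,

$$U(o)=\sum_{i<j}C_{ij}\Big[\phi(\omega_i)+\phi(\omega_j)+\phi'(\omega_i)\phi'(\omega_j)\big(\omega_{ij}-\omega_i-\omega_j-2\omega_i\omega_j\big)\Big]. \tag{7}$$

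Throughout, $K$ denotes a constant which depends only on the $p_i$ and, locally uniformly, on $o$. It never depends on the graph.

**III. The bounds are optimal.** Suppose that $C_{ij}=\gamma_i\gamma_j/\gamma$, with $\gamma_i>0$ and $\gamma=\sum_i\gamma_i$. By the star–triangle transformation, this always holds for $k=3$ when the $C_{ij}$ are positive. Define

$$\mu_{\rm star}=\max_{\rho_o}\min_{H_o}\sum_i\gamma_i\,\Phi(o,p_i). \tag{8}$$

Then

$$\mu_{\rm mesh}\ \le\ \mu\ \le\ \mu_{\rm star}+K\kappa\,\delta^{1/9}. \tag{9}$$

The limits of $\mu$ along sequences of graphs with this conductance matrix and $\delta\to0$ form exactly the interval $[\mu_{\rm mesh},\mu_{\rm star}]$. The interval reduces to a point if and only if the vectors $n(p_i)$ lie in a common plane through the origin, where

$$n(p)=(n_0,n_+,n_-)=\big(2\rho-1,\ 2(1-\rho)e^{H},\ 2\rho e^{-H}\big). \tag{10}$$

**IV. Small contacts.** Suppose that there are functions $0\le w_i\le1$ with $w_i(i)=1$, such that no edge meets the supports of two of them. Set $\gamma_i=\sum_ec_e(\nabla_ew_i)^2$ and $\varepsilon=\kappa^{-1}\sum_{i<j}|C_{ij}-\gamma_i\gamma_j/\gamma|$. Then

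$$|\mu-\mu_{\rm star}|\le K\kappa\,(\varepsilon+\delta^{1/9}). \tag{11}$$

Whenever the $n(p_i)$ are coplanar, we shall see that $U(p_1)=\mu_{\rm mesh}$ for any matrix $C$, so that $\mu=\mu_{\rm mesh}+O(\kappa\delta^{1/9})$. Two vectors are always coplanar, and the SSEP formula of [1] is this special case.

Our approach rests on one geometric fact: $\Phi$ is a squared distance on a Lorentzian surface whose curvature has a fixed sign.

## Estimates on finite graphs

The occupation numbers $\eta_x\in\{0,1\}$ at the two ends of an edge $e$ are exchanged at rate $c_e$. When one end is reservoir $i$, its variable $\eta_i$ is drawn afresh at each exchange and equals $1$ with probability $\rho_i$. No edge joins two reservoirs. We write

$$\Delta f(x)=\sum_yc_{xy}\big(f(y)-f(x)\big),\qquad \mathcal E(f,g)=\sum_ec_e\nabla_ef\,\nabla_eg .$$

Summation by parts gives $C_{ij}=\Delta v_i(j)\ge0$. For $f$ harmonic in $\Lambda$ and any $g$, it also gives

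$$\mathcal E(f,g)=\sum_{i<j}C_{ij}(f_i-f_j)(g_i-g_j). \tag{12}$$

The function $\mu$ is the Perron eigenvalue of the tilted generator $M$, with positive left and right eigenvectors $\psi_L,\psi_R$. We extend any probability $\nu$ on $\{0,1\}^\Lambda$ by independent reservoir variables $\eta_i$, and any $f>0$ to $\hat f=f\,e^{\sum_i\lambda_i\eta_i}$. If $\eta^e$ is the configuration after the exchange on $e$, then

$$\nu(Mf/f)=\sum_ec_e\,\nu\big(\hat f(\eta^e)/\hat f(\eta)-1\big). \tag{13}$$

Take $\hat f=e^{\sum_xH_x\eta_x}$ with $H_i=\lambda_i$. The term of the edge $e=(x,y)$ becomes

$$T_e=\alpha_e(e^{h}-1)+\beta_e(e^{-h}-1)=\omega(p_x,p_y)+4\,\Gamma_e\sinh^2\frac h2 . \tag{14}$$

Here $h=H_y-H_x$, and $\alpha_e,\beta_e$ are the probabilities that $(\eta_x,\eta_y)=(1,0)$ and $(0,1)$. We have set $\rho_x=\nu(\eta_x)$, $p_x=(\rho_x,H_x)$ and $\Gamma_e=-\operatorname{Cov}_\nu(\eta_x,\eta_y)$.

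### An estimate from below

A polynomial is called stable if it does not vanish when all its variables lie in the open upper half-plane. We use two facts about real multi-affine stable polynomials $P$.

- The polynomial $(1-\theta)P+\theta P^{xy}$ is stable for $0\le\theta\le1$, where $P^{xy}$ has $z_x$ and $z_y$ exchanged [10].
- At real points, $\partial_xP\,\partial_yP\ge P\,\partial_x\partial_yP$ for $x\neq y$ [11].

Stability was applied to SSEP currents in [12].

Associate with a row vector $\psi$ the polynomial $\sum_\eta\psi(\eta)\prod_xz_x^{\eta_x}$. The evolution generated by one bulk edge preserves stability, by the first fact. The evolution generated by one reservoir edge acts on $\eta_x$ through a $2\times2$ matrix $m$ with nonnegative entries and positive determinant. It replaces $z_x$ by $(m_{10}+m_{11}z_x)/(m_{00}+m_{01}z_x)$ and multiplies the polynomial by the denominator, so it also preserves stability.

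Start from the empty configuration and let $t\to\infty$. Trotter's formula and Hurwitz's theorem show that the polynomial of $\psi_L$ is stable. By the second fact, each measure $\nu\propto\psi_L\,e^{\sum_xH_x\eta_x}$ has $\Gamma_e\ge0$.

For this measure and $f=e^{\sum_xH_x\eta_x}$, the eigenvalue equation reads $\mu=\nu(Mf/f)$. Since $\psi_L>0$, the field $H$ can be chosen to produce any profile $\rho\in(0,1)^\Lambda$. Hence, for every such profile,

$$\mu\ \ge\ \inf_H\sum_{e=(x,y)}c_e\,\omega(p_x,p_y). \tag{15}$$

### An estimate from above

From now on let $\nu\propto\psi_L\psi_R$. This is the invariant measure of the Markov generator $\tilde M=\psi_R^{-1}(M-\mu)\psi_R$. For $g>0$ one has $\nu(\tilde Mg/g)\ge\nu(\tilde M\log g)=0$, which is the Donsker–Varadhan inequality [13]:

$$\mu\le\nu(Mf/f)\qquad\text{for all }f>0. \tag{16}$$

We need three properties of $\nu$.

*The densities stay away from $0$ and $1$.* Couple two processes which initially differ at one site, using the same clocks and reservoir variables. The discrepancy moves until some reservoir $i$ absorbs it, and this changes $Q_i$ by one. Flipping one site therefore changes $\log\psi_R$ by at most $\max_i|\lambda_i|$. The transpose of $M$ is the tilted generator with fields $\log\frac{\rho_i}{1-\rho_i}-\lambda_i$, so a similar bound holds for $\psi_L$. Thus $1/K\le\rho_x\le1-1/K$.

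*The measure varies slowly.* Let $d_e^2=\sum_\eta\big(\sqrt{\nu(\eta)}-\sqrt{\nu(\eta^e)}\big)^2$. Let $G$ be harmonic, with boundary values $\lambda_i-\frac12\log\frac{\rho_i}{1-\rho_i}$. The choice $\hat f=\sqrt\nu\,e^{\sum_xG_x\eta_x}$ is allowed in (13). After symmetrizing in $\eta\leftrightarrow\eta^e$, (16) gives

$$\mu\le\sum_ec_e\big(\cosh\nabla_eG-1-\tfrac12d_e^2\big).$$

By Jensen's inequality, $\mu\ge\sum_{i<j}C_{ij}(\rho_i-\rho_j)(\lambda_j-\lambda_i)\ge-K\kappa$. Therefore

$$\sum_ec_ed_e^2\le K\kappa. \tag{17}$$

For $e=(y,y')$ and any $|f|\le1$ which does not depend on $\eta_y,\eta_{y'}$, Cauchy–Schwarz gives $|\nu(f(\eta_y-\eta_{y'}))|\le d_e$. In particular $|\nabla_e\rho|\le d_e$. Also, for $x\ne y,y'$, moving $y$ to $y'$ changes $\operatorname{Cov}(\eta_x,\eta_y)$ by at most $d_e$.

*Negative correlations are weak.* With $\Gamma_e^+=\max(\Gamma_e,0)$, we claim that for each $i$

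$$\sum_ec_e(\nabla_ev_i)^2\,\Gamma_e^+\le K\kappa\,\delta^{1/3}. \tag{18}$$

The argument is a block average, as in the usual replacement lemmas [14], taken along current lines. The flow $c_e|\nabla_ev_i|$ has no cycles. It is thus a superposition of self-avoiding paths from $i$ to the other reservoirs, with total weight at most $\kappa$. Along each path $v_i$ decreases from $1$ to $0$.

Cut each path into blocks of $N$ consecutive edges, the last block being possibly shorter. In a full block, the variance of the sum of the $N+1$ occupation numbers is nonnegative, so some pair has covariance at least $-1/(4N)$. The last block contains a reservoir, and so contains a pair with covariance $0$. Any pair in a block can be moved to any other without collision, using each edge at most twice. Hence every edge of a block $B$ satisfies

$$\Gamma_e^+\le\frac1{4N}+2\sum_{e'\in B}d_{e'}.$$

The edges with $|\nabla_ev_i|>\tau$ contribute at most $\kappa\delta/\tau$ to (18). The drops across the other edges add up to at most $N\tau$ in each block, and to at most $1$ along each path. Summing over paths, these edges contribute at most

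$$\frac\kappa{4N}+2N\tau\sum_ec_e|\nabla_ev_i|\,d_e\le K\kappa\Big(\frac1N+N\tau\Big),$$

by Cauchy–Schwarz and (17). The choice $\tau=\delta^{2/3}$, $N=\lceil\delta^{-1/3}\rceil$ proves (18).

## The geometry of the one-dimensional problem

The MFT action of a wire of unit conductance is

$$S=\int_0^1\big[\chi(\rho)\dot H^2-\dot\rho\dot H\big]ds,\qquad\chi(\rho)=\rho(1-\rho). \tag{19}$$

We use it only as a tool for studying $\Phi$. From (2) one finds

$$\phi'(\omega)=\int_0^1\frac{ds}{1+(1-s^2)\omega},\qquad 2\omega(1+\omega)\phi''+(1+2\omega)\phi'=1. \tag{20}$$

Thus $\phi'>0$, $\phi''<0$ and $\phi(\omega)\le\omega$.

The vectors (10) are the classical spin variables of the SSEP [7,15]. Introduce the form $\langle n,n'\rangle=n_0n_0'+\frac12(n_+n_-'+n_-n_+')$, which has signature $(+,+,-)$. Direct calculation gives

$$\langle n(p),n(q)\rangle=1+2\omega(p,q),\qquad g\equiv\chi\,dH^2-d\rho\,dH=-\tfrac14\langle dn,dn\rangle .$$

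The points $p$ therefore form the part $n_\pm>0$ of the hyperboloid $\langle n,n\rangle=1$, and the critical points of $S$ are its geodesics.

Write $\langle n_o,n_q\rangle=\cosh\theta$, where $\theta$ is real, or imaginary with $|\theta|<\pi$. The geodesic from $o$ to $q$ and its initial velocity are

$$n(s)=\frac{\sinh((1-s)\theta)\,n_o+\sinh(s\theta)\,n_q}{\sinh\theta},\qquad X_q=\phi'\big(\omega(o,q)\big)\big(n_q-\langle n_o,n_q\rangle n_o\big). \tag{21}$$

The coefficients in $n(s)$ are positive, so the geodesic stays in $n_\pm>0$. Its action is $g(X_q,X_q)=\theta^2/4=\Phi(o,q)$, and the current $J=2\chi\dot H-\dot\rho$ is constant along it.

Since $S$ is concave in $\rho$ and convex in $H$, each geodesic is a saddle point: $\Phi=\max_\rho\min_HS=\min_H\max_\rho S$. It follows that $\Phi$ is concave in the pair of densities and convex in the pair of fields.

The convexity can be made quantitative. Change $H_q-H_o$ by $\xi$ at fixed end densities, and let $(\rho',H')$ be the new geodesic and $\Phi'$ its action. Then $\Phi'\ge S(\rho,H')$. Expanding this quadratic expression in $H'-H$ gives

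$$\Phi'\ge\Phi+J\xi+\chi_0\,\xi^2, \tag{22}$$

where $\chi_0$ is the minimum of $\chi$ on the original geodesic.

The key inequality is a law of cosines. For any three points $o,q,r$,

$$\Phi(q,r)\ \le\ g(X_q-X_r,X_q-X_r)=\Phi(o,q)+\Phi(o,r)+\tfrac12\langle X_q,X_r\rangle, \tag{23}$$

with equality if and only if $n_o,n_q,n_r$ are linearly dependent. Local comparisons of this type are known for semi-Riemannian manifolds [16]. We need a global one, and prove it directly.

Along (21), let $\omega(s)=\frac12(\langle n(s),n_r\rangle-1)$ and $f(s)=\phi(\omega(s))$. Put $\Phi_0=\Phi(o,q)$. From $\ddot n=4\Phi_0n$ we get $\ddot\omega=2\Phi_0(1+2\omega)$, and then (20) yields

$$\ddot f-2\Phi_0=\phi''(\omega)\big[\dot\omega^2-4\Phi_0\,\omega(1+\omega)\big].$$

The bracket is $-\frac14$ times the Gram determinant of $(n,\dot n,n_r)$. Because of the signature, it is nonnegative, and it vanishes exactly when $n_o,n_q,n_r$ are dependent. Hence $f(1)\le f(0)+\dot f(0)+\Phi_0$. Since $\dot f(0)=\frac12\langle X_q,X_r\rangle$, this is (23).

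Inserting (21) shows that (7) can be written as

$$U(o)=\sum_{i<j}C_{ij}\,g(X_i-X_j,X_i-X_j),\qquad X_i\equiv X_{p_i}. \tag{24}$$

If the $n(p_i)$ are coplanar and $o=p_1$, the equality case of (23) gives $U(o)=\mu_{\rm mesh}$, as announced.

## From one wire to an arbitrary graph

### The lower bound

Define $\mathcal S(\rho,H)=\sum_{e=(x,y)}c_e\Phi(p_x,p_y)$, with the reservoir points fixed. We first show that $\mathcal S$ has a critical point.

Let $F=H-\log\frac\rho{1-\rho}$. Let $\mathcal B$ be the smallest rectangle in the coordinates $(H,F)$ which contains all the $p_i$. For a number $h$, the two linear forms $\frac12(n_+e^{-h}-n_-e^h)\pm n_0$ are equal to

$$(1-\rho)(e^{H-h}-1)+\rho(1-e^{h-H})\qquad\text{and}\qquad\rho(e^{F-h}-1)+(1-\rho)(1-e^{h-F}).$$

They have the signs of $H-h$ and of $F-h$. So a positive combination of points of $\mathcal B$, rescaled to lie on the hyperboloid, is again in $\mathcal B$.

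Replace each $n_x$, $x\in\Lambda$, by the rescaled vector $\sum_yc_{xy}\phi'(\omega(p_x,p_y))\,n_y$. This defines a continuous map of $\mathcal B^\Lambda$ into itself, which has a fixed point $p^*$ by Brouwer's theorem. At this point

$$\sum_yc_{xy}X^{(x)}_y=0\qquad(x\in\Lambda), \tag{25}$$

where $X^{(x)}_y$ is the initial velocity of the geodesic from $p^*_x$ to $p^*_y$. These are the critical point equations of $\mathcal S$. By concavity and convexity, $p^*$ is a saddle point. Then (15) and $\omega\ge\phi(\omega)$ give

$$\mu\ge\inf_H\mathcal S(\rho^*,H)=\mathcal S(p^*). \tag{26}$$

Now let $f_i(x)=\Phi(p_x^*,p_i)$. Apply (23) with $(o,q,r)=(p^*_x,p^*_y,p_i)$, multiply by $c_{xy}$ and sum over $y$. The scalar products cancel by (25), leaving

$$\Delta f_i(x)\le\sum_yc_{xy}\Phi(p_x^*,p_y^*).$$

This also holds at $x=i$, where it is an equality. At the other reservoirs $v_i$ vanishes. We may therefore multiply by $v_i(x)\ge0$ and sum over all vertices. The left side becomes

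$$\sum_xf_i(x)\,\Delta v_i(x)=\sum_{j\ne i}C_{ij}\Phi(p_j,p_i).$$

Summing over $i$ and using $\sum_iv_i=1$, we obtain $\mu_{\rm mesh}\le\mathcal S(p^*)$. With (26), this proves (5). The step parallels the variance inequality for barycenters in spaces of nonpositive curvature [17].

### The upper bound

Fix $o$. For the geodesic from $o$ to $p$, set $a(p)=\dot H(0)$ and $b(p)=\chi(\rho_o)\dot H(0)-\dot\rho(0)$. In terms of these smooth functions, (23) reads

$$\Phi(q,r)\le\big(a(q)-a(r)\big)\big(b(q)-b(r)\big). \tag{27}$$

Varying the initial density in (19) shows that $a=\partial\Phi(o,p)/\partial\rho_o$. Write $\zeta=H-H_o$ and $\ell=(1-\rho)(e^\zeta-1)+\rho(1-e^{-\zeta})$. Then $1+\omega(o,p)=\ell\,[\rho_o+1/(e^\zeta-1)]$, and (20) gives

$$a=\ell\,\phi'(\omega)=\int_0^1ds\,\Big[\frac{s^2}\ell+(1-s^2)\Big(\rho_o+\frac1{e^\zeta-1}\Big)\Big]^{-1}.$$

For $\zeta>0$, this expression has positive derivatives in $\ell$ and in $\zeta$, and it diverges as $\zeta\to\infty$ at fixed $\rho$. Moreover,

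$$\partial_\zeta\ell\ge(1-\rho)e^\zeta,\qquad 0\le-\partial_\rho\ell\le e^\zeta .$$

At $\zeta=0$ one has $a=0$ and $\partial_\zeta a=1$. The case $\zeta<0$ follows from the symmetry $(\rho,H)\to(1-\rho,-H)$. Hence $a$ can be inverted into a smooth function $H=\mathsf H(\rho,a)$ on $(0,1)\times\mathbb R$, and

$$0\le\partial_\rho\mathsf H\le\frac1{1-\rho}\quad(a\ge0),\qquad 0\le\partial_\rho\mathsf H\le\frac1\rho\quad(a\le0). \tag{28}$$

We now choose the field in (16) so that $a$ is harmonic on the graph. With $\rho_x$ the densities of $\nu$, set

$$a_x=\sum_iv_i(x)\,a(p_i),\qquad H_x=\mathsf H(\rho_x,a_x),\qquad b_x=b(\rho_x,H_x).$$

This gives $H_i=\lambda_i$. By (12) and (24), $\mathcal E(a,b)=U(o)$, whatever the unknown densities $\rho_x$ are. Thus (14) and (16) give

$$\mu-U(o)\le\sum_ec_eR_e,\qquad R_e=T_e-\nabla_ea\,\nabla_eb .$$

Let $s_e=|\nabla_ea|$. All the points $(\rho_x,a_x)$ lie in a compact rectangle which does not depend on the graph. Hence $|\nabla_eH|$ and $|\nabla_eb|$ are at most $K(s_e+d_e)$. We bound $R_e$ in two ways.

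First, $|\omega(p_x,p_y)|\le K(s_e+d_e)^2$ and $\omega\le\phi(\omega)+K\omega^2$. So (14) and (27) imply

$$R_e\le K\big[(s_e+d_e)^3+(s_e+d_e)^2\,\Gamma_e^+\big]. \tag{29}$$

The second bound handles edges on which $\rho$ varies much more than $a$. Orient $e$ so that $\rho_y\ge\rho_x$, and let $\tilde h=\mathsf H(\rho_y,a_x)-\mathsf H(\rho_x,a_x)$. By (28),

$$1\le e^{\tilde h}\le\max\Big(\frac{\rho_y}{\rho_x},\frac{1-\rho_x}{1-\rho_y}\Big).$$

We also have $\beta_e=\alpha_e+\rho_y-\rho_x$ and $\alpha_e\le\min(\rho_x,1-\rho_y)$. Together these give $\alpha_ee^{\tilde h}\le\beta_e$.

Regarded as a function of $h$, the term $T_e=(e^h-1)(\alpha_e-\beta_ee^{-h})$ is therefore nonpositive at $\tilde h$, whatever the correlation between the two sites. The actual value of $h$ differs from $\tilde h$ by at most $Ks_e$, and $|dT_e/dh|\le K(s_e+d_e)$ in between. Hence

$$R_e\le Ks_e(s_e+d_e). \tag{30}$$

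Use (30) when $s_e\le\delta^{1/9}d_e$, and (29) otherwise. In both cases,

$$R_e\le K\big[\delta^{1/9}d_e^2+\delta^{-1/3}s_e^3+\delta^{-2/9}s_e^2\,\Gamma_e^+\big].$$

Finally $s_e\le K\sum_i|\nabla_ev_i|$. Summing with (17), (4) and (18) gives $\sum_ec_eR_e\le K\kappa\delta^{1/9}$, which proves (6).

## Stars, triangles and small contacts

Apply the fixed point argument to a star with one central site and rates $\gamma_i$. It yields a saddle point $o\in\mathcal B$ of (8), at which $\sum_i\gamma_iX_i=0$. If $C_{ij}=\gamma_i\gamma_j/\gamma$, then (24) becomes

$$U(o)=\sum_i\gamma_i\,g(X_i,X_i)=\mu_{\rm star}.$$

This proves (9).

By (23), $\mu_{\rm star}=\mu_{\rm mesh}$ exactly when $n_o,n(p_i),n(p_j)$ are dependent for every pair $i,j$. If the $n(p_i)$ are coplanar, this holds because $n_o$ is a combination of them. If three of them are independent, it fails, because the three planes they span in pairs meet only at $0$.

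We turn to (11), with the same point $o$. The upper bound follows from (6), since $|U(o)-\mu_{\rm star}|\le K\kappa\varepsilon$.

For the lower bound, take $p_x$ to be the point of parameter $w_i(x)$ on the geodesic from $o$ to $p_i$ when $w_i(x)>0$. Take $p_x=o$ when all the $w_i(x)$ vanish. On an edge which meets the support of $w_i$, the action is $(\nabla_ew_i)^2\Phi(o,p_i)$ and the current is $J_i\nabla_ew_i$, where $J_i$ is the current of that geodesic. Thus $\mathcal S=\mu_{\rm star}$.

Put $W=\sum_iJ_iw_i$ and $\bar W=\sum_iJ_iv_i$, and let $\chi_0=\min_{\mathcal B}\chi$. For any $\xi$ which vanishes on the reservoirs, $\mathcal E(\bar W,\xi)=0$. So (22) gives

$$\mathcal S(\rho,H+\xi)\ge\mu_{\rm star}+\mathcal E(W-\bar W,\xi)+\chi_0\,\mathcal E(\xi,\xi)\ge\mu_{\rm star}-\frac{\mathcal E(W-\bar W,W-\bar W)}{4\chi_0}.$$

Stationarity of (8) in $H_o$ means $\sum_i\gamma_iJ_i=0$. Consequently,

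$$\mathcal E(W-\bar W,W-\bar W)=\sum_i\gamma_iJ_i^2-\mathcal E(\bar W,\bar W)=\sum_{i<j}\Big(\frac{\gamma_i\gamma_j}\gamma-C_{ij}\Big)(J_i-J_j)^2\le K\kappa\varepsilon .$$

With (15), this proves (11).

To finish the proof of III, realize a wire of conductance $c$ as a chain of $N$ edges of rate $Nc$. Connect to the same reservoirs a star of wires $\theta\gamma_i$ and a mesh of wires $(1-\theta)C_{ij}$, with $0\le\theta\le1$. The conductance matrix is $C$, and $\delta\le1/N$. The star and the individual mesh wires evolve independently, so their generating functions add. Apply (11) with $\varepsilon=0$ to the star, and the case $k=2$ to each mesh wire. This gives

$$\mu\to\theta\mu_{\rm star}+(1-\theta)\mu_{\rm mesh}\qquad(N\to\infty),$$

so every point of the interval is reached.

The interval can be wide. Take $\gamma_i=1$ and let $(\rho_1,\rho_2,\rho_3)\to(1,0,0)$. The second cumulant of $Q_2-Q_3$ per unit time is then $2/9$ for $\mu_{\rm mesh}$ and $14/27$ for $\mu_{\rm star}$.

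The condition $\delta\to0$ holds in the usual geometries, by either of two criteria.

- With unit rates, the drop across an edge is at most the total current, so $\delta\le\kappa$. This covers planar lattices with one-site contacts, and the Sierpinski gasket with a reservoir at each corner.
- One also has $\delta\to0$ if each $v_i$ differs from a function with increments $o(1)$ by a function of energy $o(\kappa)$. This covers lattice approximations of regular domains with macroscopic contacts, in any dimension, since the discrete potentials converge in energy.

Lastly, consider a box of side $L$ with spherical contacts, at distances of order $L$ from each other and from the walls. Let their radii be of order $R$, with $R$ bounded if $d=2$, and $1\ll R\ll L$ if $d\ge3$. Let $w_i$ be the potential between contact $i$ and a surrounding sphere of radius proportional to $L$.

The resistance $1/\gamma_i$ is of order $\log L$ for $d=2$ and $R^{2-d}$ for $d\ge3$. The rest of the box adds a resistance $O(L^{2-d})$, which is negligible, so the Dirichlet and Thomson principles give $\varepsilon\to0$. The first criterion applies when $d=2$. The second applies when $d\ge3$, because $|\nabla_ew_i|=O(1/R)$. Thus $\mu=\mu_{\rm star}+o(\kappa)$. For the SSEP, this establishes from the microscopic dynamics a decomposition into local costs of the kind proposed in [9].

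## Other diffusive systems

In this section only, we work within the MFT, as in [1]. For a diffusion coefficient $D$ and a mobility $\sigma$, set $u=\int D\,d\rho$ and $\chi(u)=\sigma/2$. Up to the factor $L^{d-2}$, which we absorb in $\mu$ and $C$,

$$\mu=\max_u\min_H\int\big[\chi(u)|\nabla H|^2-\nabla u\cdot\nabla H\big]\,d\vec r. \tag{31}$$

We assume that $\chi$ is smooth, positive, bounded and concave on an open interval. Concavity is the condition $D\sigma''\le D'\sigma'$, under which the optimal profiles are time independent [4]. We also make two regularity assumptions:

- Problem (31) has a regular solution $p^*=(u^*,H^*)$ with values in a compact set.
- The one-dimensional problem has a unique solution for all end points, which depends smoothly on them.

Let $\Phi$ be the one-dimensional value, and define $U$ by (24). Then

$$\sum_{i<j}C_{ij}\Phi(p_i,p_j)\le\mu\le U(o). \tag{32}$$

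We first extend (23). The metric $g=\chi\,dH^2-du\,dH$ has curvature $2\chi''\le0$.

This metric has no conjugate points. Let $(y,\xi)=(\delta u,\delta H)$ be a Jacobi field which vanishes at both ends of a geodesic. Testing the linearized equations against $(-y,\xi)$ gives

$$\int\big(2\chi\dot\xi^2-\chi''\dot H^2y^2\big)=0,$$

so $\xi=0$. Then $2\chi'\dot Hy-\dot y$ is constant, and the two boundary conditions force $y=0$.

Now let $f(s)=\Phi(p(s),r)$, where $p(s)$ runs along a geodesic. Let $V(t)$ be the velocity of the geodesic from $r$ to $p(s)$, and let $Y(t)$ be its variation with $s$, so that $Y(0)=0$ and $Y(1)=\dot p$. Let $A(t)$ be the signed area spanned by $V$ and $Y$. In a parallel frame, the Jacobi equation is $Y''=-2\chi''[g(V,V)Y-g(Y,V)V]$. It gives

$$\tfrac12\ddot f-g(\dot p,\dot p)=g\big(Y'(1)-Y(1),Y(1)\big)=2\int_0^1t\,\chi''A(t)A(1)\,dt .$$

The function $A$ does not change sign. It is linear if $g(V,V)=0$, and otherwise an isolated zero at $t>0$ would be a conjugate point. Hence $\ddot f\le2g(\dot p,\dot p)$, and (23) and (27) follow as before.

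The Euler–Lagrange equations of (31) say that $p^*$ is a harmonic map for $g$. Therefore $\Delta\Phi(p^*,p_i)\le2g(\nabla p^*,\nabla p^*)$. Multiplying by $v_i$, integrating by parts and summing over $i$ gives the lower bound in (32).

For the upper bound we need to invert $a$ at fixed $u$. The infinitesimal form of (27) gives $\partial_Ha\,\partial_Hb\ge\chi>0$, so $a$ is strictly monotone in $H$. Linear trial profiles show that $\Phi(o,p)$ is of order $\zeta^2$ for large $|\zeta|$. By convexity, $J=\partial_\zeta\Phi$ is $O(|\zeta|)$. Since $J=\chi(u_o)a+b$, we have $\Phi=ab\le aJ$, and so $|a|\to\infty$.

We can thus choose $H$ so that $a(u^*,H)$ is harmonic, with boundary values $a(p_i)$. As $H^*$ minimizes (31) at fixed $u^*$, (27) gives

$$\mu\le\int\nabla a\cdot\nabla b\;d\vec r=U(o).$$

This proves (32). When $\chi$ is affine, as for zero-range processes, the curvature vanishes and the lower bound is an equality, in line with [8].

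## Conclusion

With more than two reservoirs, the conductance matrix no longer determines the current statistics of the SSEP, but it confines them between two explicit functions. The lower bound holds on every finite graph, and the upper bound holds as the mean voltage drop tends to zero. For three reservoirs these are the only constraints on the value of $\mu$: the triangle gives the smallest value, the star gives the largest, and all intermediate values occur. The two-reservoir formula of [1] is the case where the bounds meet.

Several questions remain open. (1) What is the best upper bound for $k\ge4$ when $C$ is not the matrix of a star? (2) What is the optimal power of $\delta$ in (6)? We do not expect it to be $1/9$. (3) For a convex mobility the curvature changes sign. Over which range of the $\lambda_i$ are the star and the mesh then exchanged?
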